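# Averaging approach to the scaling limit of the Painlevé first equation and of its polynomial generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a polynomial $Q$ in $v$, the solutions of $\delta^2v_{TT}=\frac12Q_v(v,T)$ are locally governed by a (hyper)elliptic curve. We prove the modulation equation for this curve along complex paths, for $Q$ of any degree and without a Lax pair. We then find all $Q$ for which it becomes Krichever's system, known from the isomonodromy theory of the Painlevé first equation. Besides the autonomous equations, PI, PII and a case of PIV, there is exactly one infinite series, given by the Dickson polynomials.

## 1. Introduction

The Painlevé first equation PI, $y_{xx}=6y^2+x$, is turned by the substitution $x=\delta^{-4/5}T$, $y=\delta^{-2/5}v$, $T=T_0+\delta t$ into $v_{tt}=6v^2+T$. For bounded $t$ and small $\delta$, its solution is close to an elliptic function attached to the curve $w^2=4v^3+2Tv+D$. When $T$ changes by an amount of order one, $D$ drifts. The law of this drift is the *modulation equation*.

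The first such law, for large $|x|$, is due to P. Boutroux [2], who also considered the non-integrable equation with $x^\mu$ in place of $x$ (see also [16]). N. Joshi and M. Kruskal [8] developed a complex averaging method for PI and PII, which was carried over to PIII–PV in [9]. I. Krichever (see the account in [10]) wrote the modulation equation for PI in the integral form
$$\operatorname{Re}\oint_\ell w\,dv=\mathrm{const}\quad\text{for all closed contours }\ell.\tag{1}$$

A. Kapaev [10, Theorem 3.1] derived the system (1) for the non-degenerate spectral curves of generic $2\times2$ isomonodromy systems, and in [11] for $N\times N$ systems. His argument rests on the invariance of the monodromy data. It shows in particular that the modulation equation is a completely integrable Pfaffian system, so that $D$ depends on the point $T$ and not on the path leading to it. Later work has refined the elliptic asymptotics of the Painlevé functions, see for instance [6, 7, 18].

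Here we remove the isomonodromy assumption and consider all equations
$$v_{tt}=\tfrac12Q_v(v,T),\qquad T=T_0+\delta t,\qquad Q=v^n+\sum_{k=1}^{n-2}q_k(T)v^k,\quad n\ge3.\tag{2}$$
The coefficients are holomorphic in a domain $\mathcal T\subset\mathbb C$. Up to a scaling of $v$, this class contains PI and PII. Its other members generally have movable branch points [4, 17]. For $n\ge5$ the curve has genus at least two, so there is no period lattice to average over. We obtain three results.

1. Every equation (2) has an explicit modulation equation $dD=A\,dT+B\,d\bar T$. It describes most solutions along almost every path (Theorem 3.2).
2. For an explicit list of potentials, which includes $v_{tt}=6v^2+f(T)$ with arbitrary $f$, it describes every solution with error $O(\delta)$ (Theorem 3.3 and Proposition 4.3).
3. The modulation is independent of the path if and only if Krichever's system holds, and we list all such equations (Theorem 4.4). They include an infinite series without the Painlevé property, beginning with $y_{xx}=\frac52(y^4-3xy^2+x^2)$.

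For PI itself we recover Kapaev's theorem. We do not compute phase shifts or connection formulae, and we do not treat isomonodromy systems outside the class (2).

Several ideas are borrowed. P. Grinevich and P. Santini [5] studied the autonomous equation with $Q=v^n$ as a straight-line flow on a flat surface. Our averaging follows the scheme of D. Anosov [1] and T. Kasuga [12]. The correction of the energy by a multiple of $v_t/v$ comes from proofs of the Painlevé and quasi-Painlevé properties [4, 17]. The curves defined by the Dickson polynomials are known as the Teichmüller curves of the regular polygons [14, 15, 19].

In Section 2, we introduce the energy curve and the modulation equation. In Section 3, we prove the averaging theorems. In Section 4, we find when the modulation equation reduces to Krichever's system. Section 5 contains the applications.

## 2. Energy curves and the modulation equation

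Put $q=q_{n-2}$, $w=v_t$ and $D=w^2-Q(v,T)$. A prime denotes $d/dT$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. Along a solution of (2) we have $dD=-Q_T\,dT$.

Let $\mathcal O\subset\mathcal T\times\mathbb C$ be the set of $(T,D)$ for which $Q+D$ has simple zeros. For $(T,D)\in\mathcal O$, the *energy curve*
$$\Gamma:\quad w^2=Q(v,T)+D$$
has a smooth compactification $\hat\Gamma$ of genus $g=\lfloor(n-1)/2\rfloor$. Introduce
$$\theta=\frac{dv}{w},\qquad \sigma=-Q_T\,\theta,\qquad d\mu=\frac i2\,\theta\wedge\bar\theta=\frac{d^2v}{|Q+D|}.$$
The form $\theta$ is holomorphic on $\hat\Gamma$. If $T$ is frozen and $t$ moves in a direction $e$, $|e|=1$, then (2) is the straight-line flow of the flat surface $(\hat\Gamma,\theta)$ in the direction $e$.

For large $v$, write $Q_T(Q+D)^{-1/2}=\sum_{k\ge0}s_kv^{n/2-2-k}$. The coefficients $s_k$ with $k<n$ do not depend on $D$. Put $\rho(T)=s_{n/2-1}$ for even $n$, and $\rho=0$ for odd $n$. The residues of $\sigma$ at infinity are $\pm\rho$.

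Let $a_\Lambda,m_\Lambda,N_\Lambda$ be the integrals of $1,\ Q_T,\ |Q_T|^2$ against $d\mu$ over the part $|v|<\Lambda$ of $\Gamma$. Integrating first over $\arg v$, we see that, as $\Lambda\to\infty$,
$$a_\Lambda\to a,\qquad m_\Lambda\to m,\qquad N_\Lambda=N+4\pi|\rho|^2\ln\Lambda+(\text{positive powers of }\Lambda)+o(1).$$
The convergence is locally uniform in $\mathcal O$, and the divergent terms do not depend on $D$. The number $a$ is the area of $\Gamma$.

The **modulation equation** is
$$dD=A\,dT+B\,d\bar T,\qquad A=-\frac ma,\quad B=\frac\beta a,\quad \beta(T)=\frac{4\pi q'(T)}{n-2}.\tag{3}$$
Along a path $T(s)$ it is an ODE, whose solutions we denote by $D_*(s)$.

**Lemma 2.1.** *The functions $a,m,N$ are smooth in $\mathcal O$, and $a_T=m_D$, $\ m_{\bar T}=N_{\bar D}$.*

*Proof.* Take a partition of unity in $v$. Near a zero of $Q+D$, use $Q+D$ as the integration variable. Near infinity, integrate the convergent expansions term by term. This gives smoothness.

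The function $K=8\int_{|v|<\Lambda}|Q+D|\,d^2v$, where the integral is over the plane, satisfies $K_{D\bar D}=a_\Lambda$, $K_{T\bar D}=m_\Lambda$, $K_{T\bar T}=N_\Lambda$. Hence the two identities hold for finite $\Lambda$. They pass to the limit in the sense of distributions. ∎

The function $Q_T$ is in general not absolutely integrable over $\Gamma$. To regularize it, put
$$b(v,T)=\frac{q'(T)}{n-2}\,\frac{\bar v}{1+|v|^2},\qquad G_1=Q_vb+2(Q+D)b_v-Q_T,\qquad G_2=2|Q+D|\,b_{\bar v}.$$
On $\Gamma$ we then have
$$\sigma+d(2wb)=G_1\theta+G_2\bar\theta.\tag{4}$$

**Lemma 2.2.** *The functions $G_1,G_2$ are $O(\langle v\rangle^{n-3})$. They are $\mu$-integrable, and their means over $\Gamma$ are $A$ and $B$.*

*Proof.* The terms of order $v^{n-2}$ in $G_1$ cancel, and $G_2=O(\langle v\rangle^{n-4})$. Since $d\mu\asymp|v|^{-n}d^2v$ at infinity, both functions are integrable. Counting the two sheets,
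$$\int G_2\,d\mu=\frac{4q'}{n-2}\int\frac{d^2v}{(1+|v|^2)^2}=\beta .$$
Furthermore,
$$\frac{G_1+Q_T}{|Q+D|}=2\,\partial_v\Bigl(b\,\frac{Q+D}{|Q+D|}\Bigr).$$
By Stokes' formula, the integral of this over $|v|<\Lambda$ tends to a multiple of $\int_0^{2\pi}e^{i(n-2)\varphi}d\varphi=0$. Thus $\int G_1\,d\mu=-m$. ∎

Let $H=H^1(\hat\Gamma,\mathbb C)$, with the Hermitian form $h(\omega_1,\omega_2)=\frac i2\int\omega_1\wedge\bar\omega_2$. Then $h(\theta,\theta)=a=-h(\bar\theta,\bar\theta)$ and $h(\theta,\bar\theta)=0$. If $\rho=0$, the periods of $\sigma$ define a class in $H$. Put
$$\Phi=N-a|A|^2+a|B|^2.$$

**Lemma 2.3.** *Let $\rho=0$. Then the class $\sigma^\perp=\sigma-A\theta-B\bar\theta$ is $h$-orthogonal to $\theta$ and $\bar\theta$. Moreover, $N=h(\sigma,\sigma)$ and $\Phi=h(\sigma^\perp,\sigma^\perp)$.*

*Proof.* Let $F$ be a primitive of $\sigma$ near infinity, and let $\chi$ be a cut-off function equal to $1$ there. The smooth form $\sigma-d(\chi F)$ represents the class $\sigma$. Stokes' formula gives
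$$N_\Lambda=h(\sigma,\sigma)+\frac i2\oint_{|v|=\Lambda}F\,d\bar F .$$
The last integral contains only non-zero powers of $\Lambda$. Hence $N=h(\sigma,\sigma)$.

The form (4) differs from $\sigma-d(\chi F)$ by the differential of $\chi F+2wb=O(1+|v|^{n/2-2})$. The integrals of this function against $\theta$ and $\bar\theta$ over $|v|=\Lambda$ tend to zero. Therefore $h(\sigma,\theta)=\int G_1\,d\mu=aA$ and $h(\sigma,\bar\theta)=-\int G_2\,d\mu=-aB$. The remaining assertions follow. ∎

## 3. Modulation of the energy curve

Let $T(s)$, $0\le s\le s_1$, be a piecewise $C^2$ path in $\mathcal T$, parameterized by arc length, and let $e(s)=dT/ds$. We call the path *non-resonant* if, for almost every $(s,D)$, the straight-line flow on the curve with parameters $(T(s),D)$ in the direction $e(s)$ is ergodic with respect to $\mu$.

We use the theorem of S. Kerckhoff, H. Masur and J. Smillie [13]: *on a compact Riemann surface with a non-zero holomorphic 1-form, the straight-line flow is uniquely ergodic in almost every direction.*

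**Proposition 3.1.** *Given a path, almost all of its images under rigid motions of the plane that lie in $\mathcal T$ are non-resonant. If $n=3$ or $n=4$, every path is non-resonant.*

*Proof.* Ergodicity can be tested on the time averages of a countable family of functions. So the set of non-ergodic triples $(T,D,e)$ is Borel, and it is null by [13] and Fubini's theorem. For fixed $s$, the image of $(T(s),e(s))$ under a Haar-distributed motion is distributed according to Lebesgue measure. A second use of Fubini's theorem gives the first assertion.

If $g=1$, non-ergodicity means that a non-zero period of $\theta$ lies in $\mathbb Re$. Each such period is holomorphic in $D$, and it is non-constant because it tends to zero as $D\to\infty$. So the exceptional $D$ form a null set. ∎

The energy $D$ is unbounded near the movable singularities. We therefore use the *regularized energy*
$$E=p^2-Q(v,T),\qquad p=w+\delta\,b(v,T).$$
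Where $E$ is bounded, $E-D=O(\delta\langle v\rangle^{n/2-1})$. In particular, $E-D=O(\delta)$ wherever $v$ is also bounded.

**Theorem 3.2.** *Let the path be non-resonant. Let $\mathcal K\subset\mathbb C$ be a compact set such that, for $D_0\in\mathcal K$, the solution $D_*(s;D_0)$ of (3) with initial value $D_0$ exists in $\mathcal O$ for $0\le s\le s_1$. Consider the set of initial data*
$$\mathcal Z=\{(v,w)\in\mathbb C^2:\ D_0=w^2-Q(v,T(0))\in\mathcal K\},$$
*which has finite volume. For every $\eta>0$ and all data in $\mathcal Z$ outside a subset whose volume tends to zero as $\delta\to+0$, the solution of (2) continues analytically along the whole path, and*
$$\sup_{0\le s\le s_1}|E(s)-D_*(s;D_0)|\le\eta .$$

*Proof.* In the variables $(v,p)$, equation (2) along the path reads
$$\begin{aligned}\frac{dv}{ds}&=\delta^{-1}ep-eb,\\ \frac{dp}{ds}&=\tfrac12\delta^{-1}eQ_v+epb_v+\bar e\bar p\,b_{\bar v}+\delta\,(eb_T-ebb_v-\bar e\bar b\,b_{\bar v}).\end{aligned}\tag{5}$$
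Hence, for bounded $E$,
$$\frac{dE}{ds}=G_1e+G_2\bar e+O(\delta\langle v\rangle^{n/2-1}),\tag{6}$$
where $G_1,G_2$ are evaluated at $D=E$.

The flow of (2) is holomorphic and Hamiltonian, and the change $(v,w)\mapsto(v,p)$ is a shear. So (5) preserves the volume $d^2v\,d^2p=\frac14\,d^2E\,d\mu$.

*Step 1: the tube.* Choose bounded open sets $\mathcal K\subset U\Subset U_1$ such that $D_*(s;D_0)$ exists in $\mathcal O$ for all $D_0$ in the closure of $U_1$. Define $J$ by $J(s,D_*(s;D_0))=D_0$, and put
$$\Omega=\{(s,v,p):\ 0<s<s_1,\ J(s,E)\in U_1\}.$$
We omit from $\Omega$ the finitely many values of $s$ at the corners of the path. The functions $\langle v\rangle^{n-3}$ and $\langle v\rangle^{n/2-1}$ are integrable over $\Omega$.

Consider initial data $z=(v,p)$ with $E(0)\in U$. Let $s_*(z)\le s_1$ be the supremum of the times up to which the solution exists with $J\in U_1$. Preservation of volume implies, for measurable $f\ge0$,
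$$\int dz\int_0^{s_*(z)}f(s,z(s))\,ds\le\int_\Omega f.\tag{7}$$

By (5), $|d\ln\langle v\rangle/ds|\le C\delta^{-1}\langle v\rangle^{n/2-1}$. So (7) shows that, for almost every $z$, the function $v$ is bounded on $[0,s_*)$, and then so is $p$. For such $z$ the solution continues to $s_*$, and either $s_*=s_1$ or $J(s_*)\in\partial U_1$.

Since $J$ is a first integral of (3) along the path, (6) gives
$$\frac{dJ}{ds}=R+O(\delta\langle v\rangle^{n/2-1}),\qquad R=d_EJ\,\bigl[(G_1-A)e+(G_2-B)\bar e\bigr].\tag{8}$$
Here $d_EJ$ is the real-linear differential. By Lemma 2.2, $R\in L^1(\Omega)$, and $R$ has zero mean on every energy curve.

*Step 2: approximation of $R$.* Let $\mathcal X$ be the frozen vector field $\dot v=ep$, $\dot p=\frac12eQ_v$, $\dot s=0$ on $\Omega$. It preserves the volume, and its flow is defined for all times almost everywhere. We claim that $R$ lies in the $L^1$-closure of $\{\mathcal Xf:\ f\in C_c^\infty(\Omega)\}$.

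Suppose $\psi\in L^\infty(\Omega)$ annihilates all $\mathcal Xf$. Then $\mathcal X\psi=0$ in the sense of distributions, so $\psi$ is invariant under the flow of $\mathcal X$. By non-resonance, $\psi$ is constant on almost every energy curve. Hence $\int\psi R=0$, and the claim follows from the Hahn–Banach theorem.

*Step 3: the estimate.* Given $\eta_1>0$, choose $f\in C_c^\infty(\Omega)$ with $\|R-\mathcal Xf\|_{L^1}<\eta_1$. By (5), $df/ds=\delta^{-1}\mathcal Xf+O(1)$ along the solutions. Therefore $\int_0^s\mathcal Xf\,ds=O(\delta)$, uniformly in $z$ and $s\le s_*$. Now (7) and (8) give
$$\limsup_{\delta\to0}\int\sup_{s<s_*}|J(s)-J(0)|\,dz\le\eta_1 .$$

Since $\eta_1$ is arbitrary, the supremum tends to zero in measure. As $U\Subset U_1$, we get $s_*=s_1$ outside a set of vanishing volume. Finally, $D_*$ is Lipschitz in $D_0$, and $J(0)=E(0)\to D_0$ pointwise on $\mathcal Z$, hence in measure. ∎

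If $\sigma^\perp=0$, no ergodicity is needed and the result holds for each solution.

**Theorem 3.3.** *Suppose that $\rho\equiv0$ and $\sigma^\perp\equiv0$ in $\mathcal O$.*

(a) *Let $\mathcal C\subset\mathcal O$ be compact, and let $M,L>0$. There are $C,\delta_0>0$ with the following property. Let $\delta<\delta_0$, and let a solution of (2) satisfy $|v|\le M$ on a path of length at most $L$. If the solution of (3) with $D_*(0)=D(0)$ stays in $\mathcal C$, then $|D-D_*|\le C\delta$ on the path.*

(b) *Fix initial data and a path along which the corresponding $D_*$ stays in $\mathcal O$. For small $\delta$, the path can be displaced by $O(\delta)$ so that its length and $|v|$ are bounded independently of $\delta$. On the displaced path, $D$ differs by $O(\delta)$ from the values of $D_*$ on the original path.*

*Proof.* (a) The closed form $\sigma-A\theta-B\bar\theta$ has no periods on $\Gamma$, and it is odd under $w\mapsto-w$. Hence
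$$\varphi(v,w,T)=\frac12\int_{(v,-w)}^{(v,w)}(\sigma-A\theta-B\bar\theta)$$
is a single-valued primitive of it, smooth in all variables. As long as $(T,D)$ stays in a compact neighbourhood of $\mathcal C$ in $\mathcal O$,
$$\delta\,\frac{d\varphi}{ds}=-Q_Te-Ae-B\bar e+O(\delta),\qquad\text{so}\qquad\frac{d(D-\delta\varphi)}{ds}=Ae+B\bar e+O(\delta).$$
Gronwall's inequality gives the estimate, and it also keeps $(T,D)$ in that neighbourhood.

(b) Consider the curves whose parameters lie in a compact neighbourhood of the trajectory of $D_*$. Choose $r<1/4$ so small that the flat $3r$-neighbourhoods of the points at infinity are disjoint conical discs not containing the initial point.

Take a straight segment with $\int\theta=\xi$, $|\xi|\le2$, that starts outside the $r$-discs. If it hits a point at infinity, prolong it along any outgoing ray in the same direction. Replace its chords in the $r$-discs by boundary arcs, and drop an unfinished chord. Then move the end point radially out of the $2r$-discs. The new path has bounded length, avoids the $r$-discs, and satisfies $|\int\theta-\xi|\le1$. The solution of (2) follows it up to $O(\delta)$. So it stays bounded and again ends outside the $r$-discs.

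Starting from $T_0=T(0)$, repeat this with $\xi=(T((k+1)\delta)-T_k)/\delta$, where $T_k$ is the point reached after $k$ steps. Then $|T_k-T(k\delta)|\le\delta$ for all $k$. The old and new paths, joined at these points, form $O(1/\delta)$ loops of length $O(\delta)$. The holonomy of (3) around each loop is $O(\delta^2)$. So the solutions of (3) along the two paths differ by $O(\delta)$. By (a) and induction on $k$, the pair $(T,D)$ stays in the chosen neighbourhood and obeys the stated estimate. ∎

*Remark 1.* Theorem 3.2 gives no rate of convergence. For $n\ge5$ we do not know whether its non-resonance assumption can be dropped in general.

## 4. Krichever's system

Equation (3) defines a field of real 2-planes in $\mathcal O$. Its complexification is spanned by $\mathcal Y=\partial_T+A\partial_D+\bar B\partial_{\bar D}$ and $\bar{\mathcal Y}$. By the Frobenius theorem, (3) is completely integrable if and only if the *curvature* $\mathcal F=\mathcal YB-\bar{\mathcal Y}A$ vanishes.

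**Lemma 4.1.** *We have $a\mathcal F=\beta'+\Phi_{\bar D}$.*

*Proof.* By Lemma 2.1, $a_T+Aa_D=-aA_D$. Hence
$$\mathcal YB=\frac{\beta'}a+BA_D-|B|^2\frac{a_{\bar D}}a,\qquad\bar{\mathcal Y}A=A_{\bar T}+\bar AA_{\bar D}+BA_D .$$
The same lemma gives $aA_{\bar T}=-N_{\bar D}+A\,(a\bar A)_{\bar D}$, so that
$$a(A_{\bar T}+\bar AA_{\bar D})=(a|A|^2-N)_{\bar D}.$$
It remains to note that $-|B|^2a_{\bar D}=(a|B|^2)_{\bar D}$. ∎

We next describe the curves for large $D$. Put $\varepsilon=D^{-1/n}$, $v=x/\varepsilon$ and $w=D^{1/2}y$. Then
$$y^2=x^n+1+\sum_kq_k\varepsilon^{n-k}x^k,\qquad\theta=D^{\frac1n-\frac12}\frac{dx}y,\qquad\sigma=-D^{\frac12-\frac1n}\sum_kq_k'\varepsilon^{n-2-k}x^k\,\frac{dx}y.\tag{9}$$
This family of curves is smooth at $\varepsilon=0$. The cut-off $|v|<\Lambda$ becomes $|x|<\Lambda|\varepsilon|$. The argument of Lemma 2.1 therefore gives
$$\Phi=|\varepsilon|^{2-n}\tilde\Phi(\varepsilon)+4\pi|\rho|^2\ln|\varepsilon|,\qquad\tilde\Phi\in C^\infty\text{ near }0.\tag{10}$$

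On the curve $y^2=x^n+1$, let $f_r$, $1\le r\le g$, be the class of $x^{r-1}dx/y$, normalized by $h(f_r,f_r)=1$. Put $f_{-r}=\bar f_r$ and $\zeta=e^{2\pi i/n}$. The automorphism $x\mapsto\zeta x$ multiplies $f_r$ by $\zeta^r$. So the classes $f_r$, $0<|r|\le g$, form a basis of $H$, and $h(f_r,f_s)=\operatorname{sgn}(r)\,\delta_{rs}$.

We transport this basis flatly to the curves (9). The monodromy $M_\infty$ around $D=\infty$ is induced by $(x,y)\mapsto(\zeta x,-y)$, for a suitable orientation of the loop. It is thus diagonal, with the distinct eigenvalues $-\zeta^r$.

Write $\theta=\sum\theta_rf_r$ and, if $\rho=0$, $\sigma=\sum\sigma_rf_r$. The symmetry $(x,\varepsilon)\mapsto(\zeta x,\zeta\varepsilon)$ of (9) shows that
$$\theta_r,\ \sigma_r\in D^{\frac rn-\frac12}\cdot\{\text{convergent Laurent series in }1/D\}.\tag{11}$$
Also by (9),
$$|\theta_1|\asymp|D|^{\frac1n-\frac12},\qquad\theta_r=o(|D|^{\frac1n-\frac12})\ \ (r\ne1),\qquad\sigma_r=O(|D|^{\frac12-\frac1n}).\tag{12}$$

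Let $H_1=\operatorname{span}(f_1,f_{-1})$. Recall that the Dickson polynomial $\mathcal D_n$, a rescaled Chebyshev polynomial, is defined by
$$\mathcal D_n(\xi+\alpha/\xi,\alpha)=\xi^n+(\alpha/\xi)^n .$$
It begins with $\mathcal D_n(v,\alpha)=v^n-n\alpha v^{n-2}+\dots$

**Lemma 4.2.** *Fix $T$. Then $\theta\in H_1$ for all large $D$ if and only if one of the following holds: $n\le4$; $n=6$ and $Q$ is even; $Q-\mathcal D_n(v,-q/n)$ is independent of $v$.*

*Proof.* Near infinity, invert $u=Q^{1/n}$ as $v(u)=\sum_{j\ge-1}c_ju^{-j}$, with $c_{-1}=1$. The roots of $Q(v)=u^n$ are $v(\zeta^ku)$, and their sum is zero. So $c_j=0$ whenever $n\mid j$.

The homology of $\hat\Gamma$ is generated by the lifts of the arcs of $|u|=|D|^{1/n}$ between consecutive branch points. On such an arc put $u=(-D)^{1/n}e^{i\varphi/n}$. Up to sign, the period of $\theta$ is
$$\frac{2i}{n}\,D^{-1/2}\sum_j j\,c_j\,(-D)^{-j/n}\,\Upsilon(-j/n),$$
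where
$$\Upsilon(z)=\int_0^{2\pi}\frac{e^{iz\varphi}\,d\varphi}{\sqrt{1-e^{i\varphi}}}=-i\,(e^{2\pi iz}-1)\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)}.\tag{13}$$
Formula (13), in which $\Gamma$ is the gamma function, follows from the binomial expansion.

For $n\nmid j$, the value $\Upsilon(-j/n)$ vanishes exactly when $j\equiv n/2\pmod n$. Comparing exponents with (11), we conclude that $\theta\in H_1$ if and only if
$$c_j=0\quad\text{unless }j\equiv\pm1\text{ or }j\equiv n/2\pmod n.\tag{14}$$

Condition (14) is automatic for $n\le4$. For $n=6$ it says that $v(u)$ is odd, that is, $Q$ is even. For a Dickson polynomial, $v=\xi+\alpha/\xi$, where $\xi/u$ is a series in $u^{-n}$. In this case only $j\equiv\pm1$ occur, so (14) holds.

Conversely, let $n=5$ or $n\ge7$, and assume (14). Then
$$v(\zeta^ku)=\zeta^k\xi_++\zeta^{-k}\xi_-+(-1)^k\xi_0 .$$
Here $\xi_+=u(1+O(u^{-n}))$, and $\xi_0\to0$ as $u\to\infty$. For odd $n$ we have $\xi_0=0$.

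The power sums of the roots of degree less than $n$ do not depend on $u$. The second of them shows that $\nu=2\xi_+\xi_-+\xi_0^2$ is constant. For even $n\ge8$, the fourth one equals
$$n\,(6\xi_+^2\xi_-^2+12\xi_+\xi_-\xi_0^2+\xi_0^4)=n\,\bigl(\tfrac32\nu^2+3\nu\xi_0^2-\tfrac72\xi_0^4\bigr).$$
So $\xi_0$ is constant, hence zero. In all cases, $v=\xi_++\alpha/\xi_+$ with constant $\alpha$. The polynomial $\mathcal D_n(v,\alpha)-Q(v)=\xi_+^n+(\alpha/\xi_+)^n-u^n$ is then bounded at infinity, and so it is constant. ∎

Consider the following potentials, where $q(T)$ is arbitrary and $c$ is a constant:
$$\begin{aligned}&Q=v^3+qv,\qquad Q=v^4+qv^2+cv,\qquad Q=v^6+qv^4+(\tfrac14q^2+c)v^2,\\ &Q=\mathcal D_n(v,-q/n)-\mathcal D_n(0,-q/n),\qquad n\ge5.\end{aligned}\tag{15}$$
For a closed contour $\ell\subset\Gamma$, transported continuously with the parameters, put $I_\ell=\oint_\ell w\,dv$ and $\omega_\ell=\oint_\ell\theta$.

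**Proposition 4.3.** *For the potentials (15), $\rho\equiv0$ and $\sigma^\perp\equiv0$, so Theorem 3.3 applies. The curvature is $\mathcal F=\beta'/a$. Along the solutions of (3),*
$$dI_\ell=\frac{4\pi i\,q'(T)}{(n-2)\,a}\,\operatorname{Im}(\omega_\ell\,d\bar T).\tag{16}$$

*Proof.* For $n=4$ we have $\rho=q_1'$. For $n=6$ and even $Q$, we have $\rho=q_2'-\frac12qq'$. For any even $n$, computing the residue of $\sqrt Q\,dv$ in the coordinate $u$ gives $\rho=-n\,c_{n/2}'$, and $c_{n/2}=0$ for a Dickson polynomial. Thus $\rho\equiv0$ in all cases.

By Lemma 4.2, $\theta\in H_1$ for all $T$. Since $\partial_D\sigma=-\partial_T\theta$, the components $\sigma_r$ with $|r|\ge2$ do not depend on $D$. By (11), they vanish. The plane $H_1$ is stable under conjugation, so it is spanned by $\theta$ and $\bar\theta$. Hence $\sigma^\perp=0$ for large $D$, and by analytic continuation of the components of $\theta$ and $\sigma$ this holds in all of $\mathcal O$.

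Lemmas 2.3 and 4.1 now give the curvature. Finally, $2\,dI_\ell=\omega_\ell\,dD-\bigl(\oint_\ell\sigma\bigr)dT$ and $\oint_\ell\sigma=A\omega_\ell+B\bar\omega_\ell$. Substituting (3), we obtain (16). ∎

For the converse we need two theorems of P. Deligne [3, Théorème 4.2.6 and Corollaire 4.1.2]. *For a smooth projective family over a smooth connected algebraic base, the monodromy representation in the cohomology of the fibres is semisimple, and the Hodge components of an invariant class are invariant.* We apply them to the family $\hat\Gamma\times\hat\Gamma$ over the $D$-plane with the critical values removed. Its second cohomology contains $H\otimes H\cong\operatorname{End}H$.

**Theorem 4.4.** *For equation (2), the following conditions are equivalent.*

(i) *The modulation equation (3) is completely integrable in $\mathcal O$.*

(ii) *There is a constant $\kappa\ne0$ such that $\operatorname{Re}(\kappa I_\ell)$ is a first integral of (3) for every closed contour $\ell$.*

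(iii) *Either $Q$ does not depend on $T$, or $Q$ is one of the potentials (15) with a non-constant linear function $q(T)$.*

*Proof.* (iii)⇒(ii). In the autonomous case, $D$ and $I_\ell$ are constant. Otherwise, use (16) with $\kappa=1/q'$.

(ii)⇒(i). The differential of $\operatorname{Re}(\kappa I_\ell)$ with respect to $D$ is $\frac12\operatorname{Re}(\kappa\omega_\ell\,dD)$. Since $a>0$, the periods $\omega_\ell$ do not all lie on one real line. So (3) has two independent first integrals.

(i)⇒(iii). The function $\Phi$ is real, so Lemma 4.1 gives $\Phi=L(T)-2\operatorname{Re}(\beta'\bar D)$ for some function $L$. By (10), $\Phi=o(|D|)$. Hence $\beta$ is constant and $\Phi=L(T)$. Since $\varepsilon^{n-2}\ln\varepsilon$ is not smooth at $\varepsilon=+0$, formula (10) also forces $\rho\equiv0$. By Lemma 2.3,
$$h(\theta,\theta)\,h(\sigma,\sigma)-|h(\sigma,\theta)|^2+|\beta|^2=L\,h(\theta,\theta).\tag{17}$$
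We now fix $T$.

*The case $\beta=0$.* Suppose $Q_T\ne0$, and let $k\le n-3$ be the largest index with $q_k'\ne0$. Since $\rho=0$, we have $k+1\ne n/2$. By (9),
$$\sigma=-q_k'\,D^{\frac{k+1}n-\frac12}\bigl([x^kdx/y]+O(\varepsilon)\bigr).$$
The class $[x^kdx/y]$ is non-zero, because $\Upsilon(\frac{k+1}n)\ne0$. Its eigenvalue is $\zeta^{k+1}$, so it is a multiple of some $f_r$ with $|r|\ge2$. Then (17) gives $L\sim C|D|^{2(k+1)/n-1}$ with $C\ne0$. This is impossible, as $L$ does not depend on $D$. So $Q$ is independent of $T$.

*The case $\beta\ne0$.* We show in three steps that $\theta\in H_1$.

*Step 1.* Let $W_{rs}=\theta_r\sigma_s-\theta_s\sigma_r$ be the components of $\theta\wedge\sigma$. By Lagrange's identity, (17) becomes
$$\sum_{r<s}\operatorname{sgn}(rs)\,|W_{rs}|^2+|\beta|^2=L\sum_r\operatorname{sgn}(r)\,|\theta_r|^2 .$$
Expand both sides in monomials in $D$ and $\bar D$. By (11), the exponents in $\theta_r$ are never integers, and those in $W_{rs}$ are integers only for $s=-r$. The terms with integer exponents therefore give
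$$\sum_{r=1}^g|W_{r,-r}|^2=|\beta|^2 .$$
Applying $\partial_D\partial_{\bar D}$, we see that each $W_{r,-r}$ is constant. By (12),
$$W_{r,-r}\equiv0\quad(r\ge2),\qquad W_{1,-1}\ne0.\tag{18}$$

*Step 2.* Let $V\subset\bigwedge^2H$ be spanned by the values of all analytic continuations of $\theta\wedge\sigma$, expressed in the flat basis. This subspace is invariant under the monodromy group. By (18), each $z\in V$ has $z_{r,-r}=0$ for $r\ge2$.

The functional $\lambda(z)=\sum_{r\ge1}z_{r,-r}$ is a multiple of the cup product. It is therefore invariant, and by (18) it is non-zero on $V$. By semisimplicity, $V$ contains an invariant vector $z^0$ with $\lambda(z^0)\ne0$.

The eigenvalue of $M_\infty$ on $f_r\wedge f_s$ is $\zeta^{r+s}$, which equals $1$ only for $s=-r$. Hence $z^0$ is a non-zero multiple of $f_1\wedge f_{-1}$. It follows that the plane $H_1$ is invariant under the whole monodromy group.

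*Step 3.* The $h$-orthogonal projector $\Pi$ onto $H_1$ commutes with the monodromy. By Deligne's theorem, so do its Hodge components of types $(1,-1)$ and $(-1,1)$. These components are nilpotent. They are also diagonal, because $M_\infty$ has simple spectrum. So they vanish, and $\Pi$ preserves the classes of holomorphic differentials. Consequently
$$\tilde\theta:=(1-\Pi)\theta=\sum_{k=0}^{g-1}\gamma_k(D)\,v^k\theta,\qquad h(\tilde\theta,\tilde\theta)\le h(\theta,\theta)=a,$$
where the $\gamma_k$ are single-valued and holomorphic away from the critical values.

For bounded $D$, keeping only the part $|v|<1$ of the integral $h(\tilde\theta,\tilde\theta)$ gives $\sum|\gamma_k|^2\le Ca$. The area $a$ is locally integrable in $D$, since
$$\int_{|D|<R}\frac{d^2D}{|Q+D|}\le C_R\langle v\rangle^{-n}.$$
So the $\gamma_k$ are locally square integrable, and hence entire.

For large $D$, the inequality $h(\tilde\theta,\tilde\theta)\le a$ in the coordinates (9) gives $\gamma_k=O(|D|^{-k/n})$. Thus $\tilde\theta=\gamma_0\theta$ with constant $\gamma_0$. The $f_1$-component of $\tilde\theta$ is zero, while $\theta_1\ne0$. So $\gamma_0=0$ and $\theta\in H_1$.

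Lemma 4.2 now applies at every $T$. Together with $\rho\equiv0$ and the formulas for $\rho$ in the proof of Proposition 4.3, it shows that $Q$ is in the list (15). Since $\beta$ is a non-zero constant, $q$ is linear and non-constant. ∎

*Remark 2.* For linear $q$, the first two potentials in (15) give PI and PII. The third gives, for a multiple of $v^2$, the equation PIV without its term in $1/y$.

## 5. Scaling limits in the perturbed PI and in the Dickson equations

*i) The perturbed Painlevé first equation.* Consider
$$v_{tt}=6v^2+f(T)\tag{19}$$
with an arbitrary holomorphic $f$. The energy curve is $w^2=4v^3+2fv+D$. The change $v\mapsto4v$ brings (19) to the form (2) with $n=3$ and $q=8f$. Theorem 3.3 and Proposition 4.3 give the following.

**Corollary 5.1.** *On the paths described in Theorem 3.3, the energy of every solution of (19) follows, up to $O(\delta)$, the law*
$$dI_\ell=\frac{2\pi i\,f'(T)}{a}\operatorname{Im}(\omega_\ell\,d\bar T).$$
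*Where $f'\neq0$, this law is equivalent to the system*
$$\operatorname{Re}\frac{dI_\ell}{f'(T)}=0\quad\text{for all }\ell.\tag{20}$$
*Its curvature is $2\pi f''/a$.*

For $f=T$, the system (20) is Krichever's system (1), and we recover Kapaev's theorem for PI. If $f''\not\equiv0$, then $D$ is not a function of $T$. Going counter-clockwise around a small circle of area $S$ changes $D_*$ by $-4\pi if''S/a+o(S)$.

*Remark 3.* This increment agrees with a formal count of singularities. The circle encloses about $S/(\delta^2a)$ movable singularities. At each of them, the residue of $dD=-2f'v\,dT$ changes $D$ by about $-4\pi i\delta^2f''$.

*ii) The Dickson equations.* For $n\ge3$, consider
$$y_{xx}=\tfrac12\,\partial_y\mathcal D_n(y,x).\tag{21}$$
The substitution $x=\delta^{-4/(n+2)}T$, $y=\delta^{-2/(n+2)}v$ turns (21) into (2) with $q=-nT$. The constant term of $\mathcal D_n$ only shifts $D$. Up to scaling, the case $n=3$ is PI and the case $n=4$ is the homogeneous PII. For $n\ge5$, the degree in $y$ exceeds three, so (21) does not have the Painlevé property.

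**Corollary 5.2.** *On the paths described in Theorem 3.3, every solution of (21) satisfies*
$$\operatorname{Re}\oint_\ell w\,dv=\mathrm{const}+O(\delta)$$
*for every closed contour $\ell$ on the curve $w^2=\mathcal D_n(v,T)+D$.*

*Proof.* Since $q'=-n$ is real, the right-hand side of (16) is imaginary. Apply Theorem 3.3. ∎

For $n\ge5$ these are at least $2g\ge4$ real equations for one complex unknown $D$. They are compatible because $\theta$ stays in the plane $H_1$. By Theorem 4.4, for $n=5$ and $n\ge7$ the equations (21) are the only non-autonomous equations (2) for which Krichever's system holds, up to an affine change of $T$.

*Remark 4.* The quasi-Painlevé property does not imply Krichever's system. S. Shimomura's equations [17] correspond to $Q=v^{2k+1}+Tv$, $k\ge2$, and all their movable singularities reached along paths of finite length are algebraic. Theorem 3.2 applies to them with $B=0$, but Theorem 4.4 shows that their modulation depends on the path.
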